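\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,alltt}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\A{\mathcal{A}}
\newcommand\Sys{\mathcal{N}}
\newcommand\Pre{\mathsf{Pre}}
\newcommand\Live{\mathsf{Live}}
\newcommand\cB[1]{\lceil#1\rceil_B}
\newcommand\la{\mathtt{a}}
\newcommand\lb{\mathtt{b}}
\newcommand\lc{\mathtt{c}}

\title[The Size-Change Principle for Unambiguous Petri Nets]
      {The Size-Change Principle for Unambiguous Petri Nets over Infinite Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Inclusion and equivalence of Petri net languages are undecidable. On finite
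  words they become decidable for unambiguous nets, but the separation
  argument behind that result fails on infinite words. This paper settles the
  infinite case: for unambiguous, and more generally boundedly ambiguous,
  Petri nets with B\"uchi or parity acceptance, both problems are decidable
  and Ackermann-complete. The proof adapts the size-change principle with
  priorities and collapsed weights that Hyvernat uses to check totality of
  recursive definitions. We also decide whether the language of such a net is
  $\omega$-regular, and whether a given net is boundedly ambiguous.
\end{abstract}

\maketitle

\section{Introduction}

Checking that a reactive system meets its specification amounts to checking an
inclusion between two sets of infinite words. When both are given by finite
automata, this can be done mechanically. Finite automata cannot, however,
express a property as simple as ``the server never sends more answers than it
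has received requests''. That requires a counter:
{\small\begin{alltt}
  net server                      -- counter x, initially 0
    | s --request--> s     x += 1
    | s --answer-->  s     x -= 1
\end{alltt}}\noindent
Automata whose counters can neither go below zero nor be tested for zero are
known as Petri nets, or vector addition systems with states. Their emptiness
problem is decidable, but inclusion and equivalence are not. They are
undecidable on finite words~\cite{Jan95}, and $\Pi^1_2$-complete on infinite
words~\cite{FS21}.

On finite words, two restrictions bring decidability back~\cite{CH22}:
\begin{enumerate}
  \item \emph{determinism}, which forbids the net to make any guess,
  \item \emph{unambiguity}, which allows guesses provided that each word has
    at most one accepting run.
\end{enumerate}
Results of this kind do not automatically survive the passage to infinite
words. For example, equivalence of deterministic one-counter automata is
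decidable on finite words~\cite{VP75} and undecidable on infinite
words~\cite{BGHH17}.

Unambiguous Petri nets over infinite words were studied by O.~Finkel and
M.~Skrzypczak~\cite{FS21}. They translate such nets into deterministic Muller
machines that can copy their counters, and deduce that the languages
are~$\Delta^0_3$. This gives no decision procedure, because emptiness of those
machines is undecidable. To our knowledge, it has remained open whether
inclusion, equivalence or even universality is decidable for unambiguous nets
over infinite words.

This paper shows that all three are decidable. It is enough that the number of
accepting runs per word be bounded. For such a net~$\A$,
\begin{itemize}
  \item inclusion of the language of an arbitrary net in~$L(\A)$ is decidable
    and Ackermann-complete, and so is equivalence of two such nets
    (Theorem~\ref{thm:inclusion});
  \item inclusion of an $\omega$-context-free language in~$L(\A)$, and in
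    particular universality, is decidable in elementary time
    (Theorem~\ref{thm:pushdown});
  \item it is decidable whether~$L(\A)$ is $\omega$-regular, and this happens
    exactly when its complement is also accepted by such a net
    (Theorem~\ref{thm:regular}).
\end{itemize}
The hypothesis on~$\A$ is itself decidable (Theorem~\ref{thm:bounded}).

\subsection{Nets}

We fix a finite alphabet~$\Sigma$.

\begin{defi}
  A \emph{net}~$\A$ consists of a finite set~$Q$ of control states, a
  number~$d$ of counters, an initial \emph{configuration}
  $c_0=(q_0,x_0)\in Q\times\N^d$ and a finite set of \emph{transitions}
  \[
    t=(q,a,g,h,p,q')\in Q\times\Sigma\times\N^d\times\N^d\times\N\times Q .
  \]
  We call~$a$ the \emph{label} of~$t$ and~$p$ its \emph{priority}.
  \begin{itemize}
    \item The transition~$t$ can be \emph{fired} from~$(q,x)$ if~$x\geq g$.
      It then leads to~$(q',x-g+h)$.
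    \item A \emph{run} is a finite or infinite sequence of transitions that
      can be fired from~$c_0$.
    \item An infinite sequence is \emph{accepting} if its \emph{principal
      priority}, the greatest one that occurs infinitely often, is even. The
      language~$L(\A)$ is the set of labels of accepting runs.
    \item The net is \emph{$k$-ambiguous} if every infinite word labels at
      most~$k$ accepting runs. It is \emph{unambiguous} if this holds
      for~$k=1$, and \emph{boundedly ambiguous} if it holds for some~$k$.
  \end{itemize}
\end{defi}

B\"uchi acceptance is the case where transitions leaving an accepting state
have priority~$2$ and the others have priority~$1$.

We write $(q,x)\leq(q',x')$ if $q=q'$ and~$x\leq x'$. Firing is
\emph{monotonic}: a sequence that can be fired from~$c$ can be fired from any
configuration above~$c$, and it then ends at least as high. By Dickson's
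lemma, an upward closed set of configurations has finitely many minimal
elements, which form its \emph{basis}.

\subsubsection*{Examples}

The net \texttt{server} is deterministic. The next one has to guess.
{\small\begin{alltt}
  net race                        -- counters x and y, initially 0
    | start        --c--> start     x += 1, y += 1     priority 1
    | start, left  --a--> left      x += 1             priority 2
    | start, left  --b--> left      x -= 1             priority 2
    | start, right --a--> right     y -= 2             priority 2
    | start, right --b--> right     y += 1             priority 2
\end{alltt}}\noindent
It reads some~$\lc^n$ and then chooses a side. After~$i$ letters~$\la$ and~$j$
letters~$\lb$, the left run needs~$j\leq n+i$ and the right run
needs~$2i\leq n+j$. Together these give $i\leq2n$ and~$j\leq3n$. At most one
of the two runs can therefore be infinite, and the net is unambiguous.

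No finite automaton can tell which guess is right. The word
$\lc^{2N}(\la^N\lb^N)^\omega$ is accepted on the left, and
$\lc^{2N}(\la^N\lb^{2N})^\omega$ is accepted on the right. For a
suitable~$N$, a given B\"uchi automaton has the same behavior on~$\lb^N$
and~$\lb^{2N}$, so it accepts both words or neither. That disjoint languages
of B\"uchi nets need not be separated by an $\omega$-regular language was
observed by Baumann, Meyer and Zetzsche~\cite{BMZ23}.

\subsubsection*{Restrictions}

Every transition reads a letter, and acceptance depends only on priorities.
Silent transitions are dealt with in the concluding remarks. Any other
$\omega$-regular condition on the sequence of transitions reduces to
priorities by a product with a deterministic parity automaton, which does not
change the number of accepting runs.

\subsection{Recap of previous work}\label{sub:recap}

The size-change principle of Lee, Jones and Ben-Amram~\cite{LJB01} deduces a
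property of all infinite paths from a property of the idempotent loops in a
finite closure. It rests on Ramsey's theorem, as does B\"uchi's
complementation~\cite{Buc62}; see~\cite{FV12} for a comparison.
Hyvernat~\cite{Hyv25} extends it to definitions mixing inductive and
coinductive types. His calls carry priorities and integer weights. A weight
that reaches a chosen bound is \emph{collapsed} to~$\infty$, which makes the
closure finite, and the parity condition is then checked on loops. We follow
this scheme, with counter values as weights.

Collapsing loses information, so Hyvernat's test is sound but not complete. We
need a complete test. The main point of this paper is that, when ambiguity is
bounded, the idempotent loops determine the priorities exactly, and whatever
has been lost about the counters can be recovered from a finite prefix.

On finite words, Czerwi\'nski, Figueira and Hofman~\cite{CFH20} decide
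universality of unambiguous nets by capping the counters. Czerwi\'nski and
Hofman~\cite{CH22}, whose work is the closest to ours, decide inclusion in a
boundedly ambiguous net. They use the fact that disjoint languages of nets on
finite words are separated by a regular language~\cite{CLM18} to obtain a
finite control with few accepting runs, and they complement by guessing all of
those runs. Czerwi\'nski and Orlikowski~\cite{CO25} decide regularity for the
same class. Section~\ref{sec:collapse} reworks the ideas
of~\cite{CFH20,CH22,CLM18} into the form we need. The net \texttt{race} shows
that the separation theorem is false on infinite words, and
Section~\ref{sec:SCP} supplies the missing step.

We rely on the following classical result.

\begin{prop}[\cite{Rac78,VJ85,Hab97,YC09}]\label{prop:bases}
  Given a net, the basis of an upward closed set~$U$, and a B\"uchi automaton
  for a language~$R\subseteq\Sigma^\omega$, the sets
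  \begin{align*}
    \Pre(U) &= \{c \mid \text{some finite sequence leads from $c$ into $U$}\},\\
    \Live(R) &= \{c \mid \text{some accepting sequence with label in $R$ can be fired from $c$}\}
  \end{align*}
  are upward closed, and their bases can be computed in elementary time.
\end{prop}

The time bound comes from Rackoff's technique: the length of a shortest
witness has an elementary bound that does not depend on~$c$. For~$\Live$, the
cited papers ask that a given transition be fired infinitely often. To reduce
to that case, take the product with the automaton for~$R$, guess the principal
priority and a moment after which no greater priority occurs, and wait
alternately for that priority and for an accepting state.

We write~$\Live$ for~$\Live(\Sigma^\omega)$ and call its elements \emph{live}.
A configuration that leads to a live one is live.

\subsection{Plan of the Paper}

Section~\ref{sec:collapse} collapses a net into a finite automaton. This
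automaton may accept too many words and may be more ambiguous than the net,
but for a large enough bound it has boundedly many runs on each word.
Section~\ref{sec:SCP} studies its idempotent loops and proves the size-change
principle, which gives a normal form for the complement of the language.
Section~\ref{sec:decide} derives the decision procedures.

\section{Collapsing Counters}\label{sec:collapse}

We obtain a finite automaton by giving up on a counter once it becomes large.
Throughout, $B>0$ is the bound that says what ``large'' means.

\subsection{Collapsing}

\begin{defi}
  An \emph{extended configuration} has counters in~$\N\cup\{\infty\}$,
  with~$\infty\pm n=\infty$.
  \begin{enumerate}
    \item Its \emph{collapse}~$\cB c$ is obtained by replacing every
      value~$\geq B$ by~$\infty$.
    \item A transition $(q,a,g,h,p,q')$ can be \emph{$B$-fired} from~$(q,x)$
      if~$x\geq g$. It then leads to~$\cB{(q',x-g+h)}$.
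    \item An extended configuration \emph{meets} an upward closed set~$U$ if
      it is above some element of~$U$.
  \end{enumerate}
\end{defi}
The word ``configuration'' on its own always refers to finite counter values.

\begin{lem}\label{lem:collapse}\leavevmode
  \begin{enumerate}
    \item If a sequence of transitions leads from~$c$ to~$c'$, then it can be
      $B$-fired from any extended configuration above~$c$, and it ends
      above~$c'$.
    \item Let~$U$ be upward closed and let~$B$ be greater than all numbers in
      the basis of~$\Pre(U)$. Let~$c$ be an extended configuration. If some
      sequence can be $B$-fired from~$\cB c$ and its result meets~$U$,
      then~$c$ meets~$\Pre(U)$.
  \end{enumerate}
\end{lem}
\begin{proof}
  The first point is an induction on the length of the sequence, using the
  fact that collapsing never decreases a value.

  For the second point, the choice of~$B$ implies that an extended
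  configuration meets~$\Pre(U)$ if and only if its collapse does.
  Since~$U\subseteq\Pre(U)$, it is enough to go back one step at a time.
  Suppose that $t=(q,a,g,h,p,q')$ is $B$-fired from~$(q,x)$ and that the
  result meets~$\Pre(U)$. Then~$(q',x-g+h)$ is above some~$(q',y)\in\Pre(U)$.
  Replacing the infinite entries of~$x$ by large enough numbers gives a
  finite~$x'\leq x$ with~$x'\geq g$ and~$x'-g+h\geq y$. Thus
  $(q,x')\in\Pre(U)$, and~$(q,x)$ meets~$\Pre(U)$.
\end{proof}

We will apply this lemma to \emph{products} of nets. A product has the
counters of all its components, and its transitions are the tuples of
transitions with a common label. Since each counter is collapsed separately,
$B$-firing a tuple is the same as $B$-firing each of its components.

\subsection{The Collapsed Automaton}

\begin{defi}
  The finite automaton~$\A_B$ is defined as follows.
  \begin{itemize}
    \item Consider the collapsed configurations that meet~$\Live$. Each
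      $B$-firing between two of them is an edge, with the label and priority
      of the transition.
    \item The initial state is~$\cB{c_0}$, and only the states reachable from
      it are kept. If~$\cB{c_0}$ does not meet~$\Live$, there are no states
      and no runs.
  \end{itemize}
  We say that~$\A_B$ is \emph{narrow} if there is a number~$K$ such that every
  finite word labels at most~$K$ runs of~$\A_B$.
\end{defi}
A path of~$\A_B$ is determined by its first state and its sequence of
transitions. We can therefore regard runs of~$\A_B$, like runs of~$\A$, as
sequences of transitions.

\begin{lem}\label{lem:transfer}\leavevmode
  \begin{enumerate}
    \item A run of~$\A$ that ends in a live configuration~$c$ is a run
      of~$\A_B$, where it ends above~$c$.
    \item An accepting run of~$\A$ is an accepting run of~$\A_B$.
    \item If every finite word labels at most~$K$ runs of~$\A_B$, then~$\A$
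      is $K$-ambiguous.
  \end{enumerate}
\end{lem}
\begin{proof}
  In the first two points, every configuration along the run is live, so they
  follow from point~(1) of Lemma~\ref{lem:collapse}. For the third, $K+1$
  distinct accepting runs on one word have distinct prefixes of some common
  length, and those prefixes are runs of~$\A_B$.
\end{proof}

\begin{prop}\label{prop:narrow}
  Given~$k$ and a $k$-ambiguous net~$\A$, one can compute in elementary time a
  bound~$B$ with the following property. For every live configuration~$m$,
  every finite word labels at most~$k$ runs of~$\A_B$ that end above~$m$. In
  particular, $\A_B$ is narrow.
\end{prop}
\begin{proof}
  Let~$m_1,\dots,m_r$ be the basis of~$\Live$. Take the product of~$k+1$
  copies of~$\A$, and record in the control state which pairs of copies have
  already used different transitions. Let~$U$ be the set of configurations in
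  which
  \begin{itemize}
    \item all pairs have been recorded, and
    \item for some~$j$, all~$k+1$ components are above~$m_j$.
  \end{itemize}
  This set is upward closed. No run of the product ends in~$U$. Otherwise
  $k+1$ distinct runs of~$\A$ with the same label would end above~$m_j$. By
  monotonicity, we could extend all of them by one accepting sequence
  from~$m_j$, and get~$k+1$ accepting runs on one word.

  Compute the basis of~$\Pre(U)$ with Proposition~\ref{prop:bases} and
  take~$B$ greater than all the numbers in it. Suppose that~$k+1$ distinct
  runs of~$\A_B$ have the same label and end above a live~$m$. They all end
  above some~$m_j\leq m$. Together they form a sequence that can be $B$-fired
  in the product from the collapsed initial configuration, with a result that
  meets~$U$. By point~(2) of Lemma~\ref{lem:collapse}, some run of the product
  ends in~$U$, a contradiction.

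  Every state of~$\A_B$ is above one of the~$m_j$, so each finite word labels
  at most~$kr$ runs.
\end{proof}

\subsection{Words without Runs}

Because there are few candidate runs, we can check that all of them fail. The
following variant of Parikh automata~\cite{KR03} is enough for that.

\begin{defi}
  An \emph{integer automaton} is a nondeterministic automaton on finite words
  whose edges, initial states and final states carry vectors of integers. It
  accepts~$u$ if~$u$ labels a path from an initial to a final state whose
  vectors add up to a vector with no negative entry.
\end{defi}
The languages of integer automata are closed under intersection, by taking the
product of the automata and concatenating the vectors.

\begin{prop}\label{prop:integer}
  Let~$\A$ be $k$-ambiguous and let~$U\subseteq\Live$ be upward closed. The
  finite words that label no run of~$\A$ ending in~$U$ are accepted by an
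  integer automaton. It can be computed in elementary time from~$\A$, $k$ and
  the basis of~$U$.
\end{prop}
\begin{proof}
  By closure under intersection, we may assume that the basis has a single
  element~$m$. Take~$B$ as in Proposition~\ref{prop:narrow}. Call a run
  of~$\A_B$ a \emph{candidate} if it ends above~$m$. Each word labels at
  most~$k$ candidates, and by Lemma~\ref{lem:transfer} every run of~$\A$
  ending in~$U$ is a candidate.

  Consider a sequence of transitions $t_1\dots t_n$, where~$t_l$
  consumes~$g_l$ and produces~$h_l$. Let~$g_{n+1}$ be the vector of counters
  of~$m$. For $1\leq j\leq n+1$ and~$1\leq i\leq d$, define the \emph{slack}
  \[
    \sigma(j,i)\quad=\quad x_0(i)+\sum_{l<j}\big(h_l(i)-g_l(i)\big)-g_j(i).
  \]
  A candidate is a run of~$\A$ ending in~$U$ exactly when none of its slacks
  is negative.

  While reading~$u$, the integer automaton does the following.
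  \begin{enumerate}
    \item It guesses at most~$k$ sequences of transitions labeled~$u$.
    \item For each of them, it guesses a counter~$i$ and a position~$j$, and
      it computes $-1-\sigma(j,i)$ in one entry of its vector. Unused entries
      stay at~$0$.
    \item It checks in its finite control that every candidate labeled~$u$ is
      one of the guessed sequences.
  \end{enumerate}
  The third condition is regular. Its negation is checked by a
  nondeterministic automaton that guesses a candidate and records the
  sequences from which it has differed, and we complement this automaton by
  the subset construction. The word~$u$ is thus accepted if and only if every
  candidate labeled~$u$ has a negative slack.
\end{proof}

\section{The Size-Change Principle}\label{sec:SCP}

A sequence of runs can get closer and closer to a limit, and all be accepting,
while the limit is not accepting. We now show that this cannot happen once
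the input is cut into blocks that behave like a single idempotent loop.

\subsection{Size-Change Graphs}

\begin{defi}
  Fix a net~$\A$ and a bound~$B$.
  \begin{enumerate}
    \item The \emph{size-change graph}~$G(v)$ of a non-empty finite word~$v$
      is the set of triples~$(s,p,s')$ such that~$v$ labels a path of~$\A_B$
      from~$s$ to~$s'$ whose greatest priority is~$p$.
    \item Graphs are composed by
      \[
        e\cdot f=\big\{(s,\max(p,p'),s'') \;\big|\; (s,p,s')\in e,\ (s',p',s'')\in f\big\}.
      \]
    \item The \emph{closure}~$G^*$ is the set of all graphs~$G(v)$. A
      graph~$e$ is \emph{idempotent} if~$e\cdot e=e$.
    \item For~$e\in G^*$, we put $[e]=\{v\in\Sigma^+\mid G(v)=e\}$.
  \end{enumerate}
\end{defi}
We have~$G(vv')=G(v)\cdot G(v')$. The closure is thus a finite semigroup,
computed by composing the graphs of letters until nothing new appears, and
each~$[e]$ is regular. Unlike in~\cite{Hyv25}, composition is associative,
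because we collapse the values of the counters rather than their variations.
The usual form of the combinatorial lemma is then enough.

\begin{lem}\label{lem:ramsey}
  Let~$\varphi$ be a morphism from~$\Sigma^+$ to a finite semigroup. Every
  infinite word can be written $u\,v_1v_2\dots$, where all the~$\varphi(v_i)$
  are equal to one idempotent.
\end{lem}
\begin{proof}
  Color each pair of positions by the image of the factor between them.
  Ramsey's theorem gives an infinite set of positions whose pairs all have the
  same color. Any three of those positions show that this color is idempotent.
\end{proof}

We write $s\to_e s'$ if~$(s,p,s')\in e$ for some~$p$. Narrowness leaves very
little freedom to the loops of a graph.

\begin{lem}\label{lem:rigid}
  Suppose that~$\A_B$ is narrow, and let~$e\in G^*$.
  \begin{enumerate}
    \item If $s\to_e s$, $s\to_e s'$ and~$s'\to_e s'$, then~$s=s'$.
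    \item If~$(s,p,s)$ and~$(s,p',s)$ are both in~$e$, then~$p=p'$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Take~$v\in[e]$, and a word~$u$ labeling a run of~$\A_B$ that ends in~$s$.

  In the first case, suppose~$s\neq s'$. For each~$j<n$, the word~$uv^n$
  labels a run that loops on~$s$ for~$j$ copies of~$v$, moves to~$s'$ on the
  next copy, and loops on~$s'$ afterwards. These~$n$ runs are distinct.

  In the second case, suppose~$p\neq p'$. Then~$v$ labels two different loops
  on~$s$, and~$uv^n$ labels at least~$2^n$ runs.

  Both conclusions contradict narrowness when~$n$ is large.
\end{proof}

\begin{defi}
  For an idempotent~$e\in G^*$, let~$F_e$ be the set of states~$s$ such that
  $s\to_e s'$ and~$(s',p,s')\in e$ for some state~$s'$ and some even~$p$.
\end{defi}

The next lemma turns the parity condition into a condition that is checked at
the end of each block.

\begin{lem}\label{lem:paths}
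  Suppose that~$\A_B$ is narrow and that~$e\in G^*$ is idempotent. Consider an
  infinite path of~$\A_B$ labeled $v_1v_2\dots$, where every~$v_i$ is
  in~$[e]$. For~$i\geq0$, let~$s_i$ be its state after $v_1\dots v_i$. The
  path is accepting if and only if every~$s_i$ is in~$F_e$.
\end{lem}
\begin{proof}
  Since~$e$ is idempotent, $G(v_{i+1}\dots v_j)=e$ and thus $s_i\to_e s_j$
  whenever~$i<j$. If~$s$ and~$s'$ both occur infinitely often among the~$s_i$,
  we get $s\to_e s$, $s\to_e s'$ and~$s'\to_e s'$. By point~(1) of
  Lemma~\ref{lem:rigid}, they are equal. The sequence~$(s_i)$ is therefore
  eventually constant, with some value~$s$.

  By point~(2) of the same lemma, there is a unique~$p$ with~$(s,p,s)\in e$.
  On every late enough block, the path makes a loop on~$s$, whose greatest
  priority must be~$p$. Hence~$p$ is the principal priority of the path.
  \begin{itemize}
    \item If the path is accepting, then~$p$ is even. For every~$i$ we
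      have~$s_i\to_e s$, so that~$s_i\in F_e$.
    \item If every~$s_i$ is in~$F_e$, then so is~$s$. We have~$s\to_e s'$ and
      $(s',p',s')\in e$ for some~$s'$ and some even~$p'$.
      Lemma~\ref{lem:rigid} gives~$s'=s$ and then~$p'=p$, so the path is
      accepting. \qedhere
  \end{itemize}
\end{proof}

\subsection{The Size-Change Principle}

\begin{defi}
  For an idempotent~$e\in G^*$, let~$P_e$ be the set of finite words that can
  be completed into an accepted word using blocks from~$[e]$:
  \[
    P_e\quad=\quad\big\{u\in\Sigma^* \;\big|\; u\,[e]^\omega\cap L(\A)\neq\emptyset\big\}.
  \]
\end{defi}
This definition refers to the language of the net itself, with its exact
counters. Equivalently, $P_e$ is the set of labels of the runs of~$\A$ that
end in~$\Live([e]^\omega)$.

\begin{thm}[size-change principle]\label{thm:SCP}
  Suppose that~$\A_B$ is narrow and that~$e\in G^*$ is idempotent. Let
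  $w=u\,v_1v_2\dots$, where every~$v_i$ is in~$[e]$. Then
  \[
    w\in L(\A)\quad\text{if and only if}\quad
    u\,v_1\dots v_i\in P_e\ \text{ for all } i\geq0 .
  \]
\end{thm}
\begin{proof}
  If~$w\in L(\A)$, the rest of~$w$ completes each of these prefixes.

  For the converse, call a finite sequence of transitions a \emph{node of
  depth~$i$} if
  \begin{itemize}
    \item it is labeled $u\,v_1\dots v_i$,
    \item it is a run of both~$\A$ and~$\A_B$,
    \item its states in~$\A_B$ after $u$, $uv_1$, \dots, $uv_1\dots v_i$ are
      all in~$F_e$.
  \end{itemize}
  There are finitely many nodes of each depth, and each node of depth~$i+1$
  extends a node of depth~$i$.

  There are nodes of every depth. Indeed, since $uv_1\dots v_i\in P_e$, the
  net has an accepting run on some word $u\,v_1\dots v_i\,v'_1v'_2\dots$ with
  all~$v'_j$ in~$[e]$. By Lemma~\ref{lem:transfer}, it is an accepting run
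  of~$\A_B$. By Lemma~\ref{lem:paths}, applied to the part that follows~$u$,
  its states after~$u$ and after each block are in~$F_e$. Its prefix labeled
  $uv_1\dots v_i$ is thus a node of depth~$i$.

  K\"onig's lemma now gives an infinite sequence of transitions, labeled~$w$,
  that extends a node of every depth. All its finite prefixes can be fired
  from~$c_0$, so it is a run of~$\A$. It is also a run of~$\A_B$ whose states
  after~$u$ and after each block are in~$F_e$, so it is accepting by
  Lemma~\ref{lem:paths}.
\end{proof}

\begin{cor}\label{cor:complement}
  Let~$\A$ be $k$-ambiguous and take~$B$ as in Proposition~\ref{prop:narrow}.
  Then
  \[
    \Sigma^\omega\setminus L(\A)\quad=\quad
    \bigcup_{\text{$e\in G^*$ idempotent}}(\Sigma^*\setminus P_e)\,[e]^\omega .
  \]
  From~$\A$ and~$k$, one can compute in elementary time the closure~$G^*$ and,
  for each idempotent~$e$, a B\"uchi automaton for~$[e]^\omega$ and an integer
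  automaton for~$\Sigma^*\setminus P_e$.
\end{cor}
\begin{proof}
  Words in the union are rejected, by definition of~$P_e$. Conversely, write a
  rejected word as~$u\,v_1v_2\dots$ using Lemma~\ref{lem:ramsey} for the
  morphism~$G$. By Theorem~\ref{thm:SCP}, some $uv_1\dots v_i$ is
  outside~$P_e$, and the rest of the word is in~$[e]^\omega$.

  The automaton~$\A_B$ has elementary size, hence so do~$G^*$ and the automata
  for the languages~$[e]^\omega$. Proposition~\ref{prop:bases} computes the
  basis of $U=\Live([e]^\omega)$, and Proposition~\ref{prop:integer} applied
  to~$U$ gives the integer automaton.
\end{proof}

\subsection{Examples}

All configurations of \texttt{race} are live, and no word labels more than two
paths of its control graph from \texttt{start}. The bound~$B=1$ is therefore
enough. The automaton~$\A_1$ has six states:
\[
  \begin{array}{lll}
    (\texttt{start},0,0), & (\texttt{left},\infty,0), & (\texttt{right},0,\infty),\\
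    (\texttt{start},\infty,\infty), & (\texttt{left},\infty,\infty), & (\texttt{right},\infty,\infty).
  \end{array}
\]
The closure has five graphs. One of them, $G(\lc\la)$, is not idempotent. The
others are as follows.
\begin{itemize}
  \item For~$G(\lc)$ and for the empty graph, $P_e$ is empty.
  \item For~$e=G(\la)$, we have $[e]=\la\{\la,\lb\}^*$. The basis
    of~$\Live([e]^\omega)$ consists of $(\texttt{start},0,0)$,
    $(\texttt{left},0,0)$ and~$(\texttt{right},0,2)$.
  \item For~$e=G(\lb)$, we have $[e]=\lb\{\la,\lb\}^*$. The basis consists of
    $(\texttt{start},0,0)$, $(\texttt{left},1,0)$ and~$(\texttt{right},0,0)$.
\end{itemize}
The word $\lc(\la\la\lb\lb\lb)^\omega$ has two accepting runs in~$\A_1$ and
none in the net. The principle detects this, because the prefix
$\lc(\la\la\lb\lb\lb)^2$ labels no run and is thus outside~$P_{G(\la)}$.
Raising the bound would not have been enough: for every~$B$, the
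automaton~$\A_B$ wrongly accepts $\lc^B(\la\la\lb\lb\lb)^\omega$.

\medbreak
The principle can fail when ambiguity is unbounded. The following net has
infinitely many accepting runs on~$\lb^\omega$.
{\small\begin{alltt}
  net late                        -- counter x, initially 0
    | wait --a,b--> wait     x += 1     priority 1
    | wait --a,b--> go                  priority 1
    | go   --a-->   go       x -= 1     priority 2
    | go   --b-->   go       x += 1     priority 2
\end{alltt}}\noindent
Given any~$B$, choose~$N$ such that~$G(\la^N)$ is idempotent, and then~$n$
such that $e=G\big((\la^N\lb^N)^n\big)$ is idempotent. Every word
$u(\la^N\lb^N)^\omega$ is accepted, by moving to \texttt{go} at the end of the
first period. Hence~$P_e=\Sigma^*$. Yet $(\la^{2N}\lb^N)^\omega$ belongs
to~$[e]^\omega$ and is rejected.

\section{Decision Procedures}\label{sec:decide}

Corollary~\ref{cor:complement} reduces questions about~$L(\A)$ to finitely
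many questions about finite words. In the first two subsections, a number~$k$
such that~$\A$ is $k$-ambiguous is part of the input. The last subsection
shows how to find one.

\subsection{Inclusion and Equivalence}

We use two known results. First, reachability of a given configuration in a
net is decidable~\cite{May84}, and belongs to the class
\textsc{Ackermann}~\cite{LS19}, which is closed under primitive recursive
reductions~\cite{Sch16}. Second, equivalence of deterministic nets on finite
words, with acceptance by control states, is
\textsc{Ackermann}-hard~\cite{CH22}.

\begin{thm}\label{thm:inclusion}
  The following problems are decidable and \textsc{Ackermann}-complete:
  \begin{enumerate}
    \item given an arbitrary net~$\Sys$ and a $k$-ambiguous net~$\A$, whether
      $L(\Sys)\subseteq L(\A)$;
    \item given two $k$-ambiguous nets, whether they have the same language.
  \end{enumerate}
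  They are hard already for unambiguous nets with B\"uchi acceptance.
\end{thm}
\begin{proof}
  By Corollary~\ref{cor:complement}, inclusion fails if and only if, for some
  idempotent~$e$, there is a finite word that
  \begin{itemize}
    \item is accepted by the integer automaton for~$\Sigma^*\setminus P_e$,
      and
    \item labels a run of~$\Sys$ ending in the set~$\Live([e]^\omega)$
      of~$\Sys$.
  \end{itemize}
  Proposition~\ref{prop:bases} computes the basis of the latter set.

  To test for such a word, run~$\Sys$ and the integer automaton side by side.
  Represent each integer entry by two counters, one for the total that has
  been added and one for the total that has been subtracted. When the integer
  automaton is in a final state, the simulation may enter a final phase. To do
  so, it accounts for the final vector and consumes an element of the basis
  that has the current control state of~$\Sys$. In the final phase it may
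  decrement
  \begin{itemize}
    \item any counter of~$\Sys$,
    \item any ``added'' counter,
    \item any ``added'' counter together with its ``subtracted'' partner.
  \end{itemize}
  The required word exists exactly when the final phase can be reached with
  all counters at zero. We thus have elementarily many instances of
  reachability, each of elementary size, which gives the upper bound for
  inclusion. Equivalence is the conjunction of two inclusions.

  For hardness, take a deterministic net accepting~$L\subseteq\Sigma^*$ by
  control states, and give all its transitions priority~$1$. Add a new
  letter~$\$$, leading from each accepting state to a new state that loops
  on~$\$$ with priority~$2$. The result is unambiguous and accepts
  $L\,\$^\omega$, so equivalence is hard. Finally, for new letters~$\#_1$
  and~$\#_2$, we have~$L_1=L_2$ if and only if
  $\#_1L_1\cup\#_2L_2\subseteq\#_1L_2\cup\#_2L_1$. If~$L_1$ and~$L_2$ are
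  accepted by unambiguous nets then so are both sides, so inclusion is hard.
\end{proof}

Reachability in nets is needed only because the left-hand side has counters.

\begin{thm}\label{thm:pushdown}
  Given a B\"uchi pushdown automaton for a language~$L'$ and a $k$-ambiguous
  net~$\A$, one can decide in elementary time whether $L'\subseteq L(\A)$. In
  particular, universality of~$\A$ is decidable in elementary time.
\end{thm}
\begin{proof}
  The configurations from which a B\"uchi pushdown system has an accepting run
  form a regular set, computable in polynomial time~\cite{BEM97}. Apply this
  to the product with the automaton for~$[e]^\omega$. A pushdown automaton can
  check that its final configuration is in a regular set by emptying its
  stack, so we obtain a context-free grammar for
  \[
    C_e=\{u \mid u\,[e]^\omega\cap L'\neq\emptyset\}.
  \]
  By Corollary~\ref{cor:complement}, inclusion fails if and only if, for
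  some~$e$, the integer automaton for~$\Sigma^*\setminus P_e$ accepts a word
  of~$C_e$. For each initial and final state of that automaton, the paths
  between them with a label in~$C_e$ form a context-free language. By Parikh's
  theorem~\cite{Par66}, their total vectors form a semilinear set, computable
  in elementary time. Integer programming then decides whether this set
  contains a vector with no negative entry.
\end{proof}

\subsection{Regularity}

Keskin and Meyer~\cite{KM24} proved the following. Given two nets on finite
words, with silent transitions and acceptance by reaching a given
configuration, it is decidable whether some regular language contains the
first language and is disjoint from the second.

\begin{thm}\label{thm:regular}
  Let~$\A$ be $k$-ambiguous.
  \begin{enumerate}
    \item It is decidable whether~$L(\A)$ is $\omega$-regular.
    \item $L(\A)$ is $\omega$-regular if and only if its complement is the
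      language of a boundedly ambiguous net.
  \end{enumerate}
\end{thm}
\begin{proof}\leavevmode
  \begin{enumerate}
    \item If all the~$P_e$ are regular, then~$L(\A)$ is $\omega$-regular by
      Corollary~\ref{cor:complement}. Conversely, suppose that a B\"uchi
      automaton accepts~$L(\A)$. Making final those of its states that accept
      some word of~$[e]^\omega$ gives a finite automaton for~$P_e$. It is thus
      enough to decide whether each~$P_e$ is regular.

      The words of~$P_e$ are the labels of the runs ending
      in~$\Live([e]^\omega)$, and the complement of~$P_e$ is accepted by an
      integer automaton. With a silent final phase as in the proof of
      Theorem~\ref{thm:inclusion}, both become languages of nets accepting by
      reachability. Since a language is regular exactly when it can be
      separated from its complement by a regular language, the theorem of
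      Keskin and Meyer applies.

    \item The complement of an $\omega$-regular language is accepted by a
      deterministic parity automaton, which is an unambiguous net without
      counters.

      Conversely, let~$\A'$ be boundedly ambiguous and accept the complement
      of~$L=L(\A)$. Choose narrow collapses of both nets, and let~$\varphi$
      send a word to its pair of size-change graphs. For each idempotent~$f$
      in the image of~$\varphi$, choose a word~$\alpha_f\in\varphi^{-1}(f)$
      and put
      \[
        X_f=\{u\mid u\,\alpha_f^\omega\in L\}.
      \]

      We first show that~$X_f$ is regular, which is an instance
      of~\cite{CLM18}. Let~$U$ and~$U'$ be the sets
      $\Live(\{\alpha_f^\omega\})$ of~$\A$ and~$\A'$. The labels of the runs
      of~$\A$ ending in~$U$ form~$X_f$, and those of the runs of~$\A'$ ending
      in~$U'$ form its complement. The product of the two nets therefore
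      cannot reach~$U\times U'$. By point~(2) of Lemma~\ref{lem:collapse},
      there is a bound~$C$ such that no word labels both a run of~$\A_C$
      ending in a state that meets~$U$ and a run of~$\A'_C$ ending in a state
      that meets~$U'$. These two regular languages are disjoint, and by
      Lemma~\ref{lem:transfer} they contain~$X_f$ and its complement
      respectively. The first one is thus equal to~$X_f$.

      We claim that~$w\in L$ if and only if, for some idempotent~$f$, we can
      write $w=u\,v_1v_2\dots$ with $\varphi(v_i)=f$ and
      $uv_1\dots v_i\in X_f$ for all~$i$. A B\"uchi automaton can guess and
      check such a decomposition, so the claim implies that~$L$ is
      $\omega$-regular.
      \begin{itemize}
        \item Given such a decomposition, $\alpha_f^\omega$ completes each
          prefix $uv_1\dots v_i$. Theorem~\ref{thm:SCP} for~$\A$
          gives~$w\in L$.
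        \item If~$w\in L$, decompose it with Lemma~\ref{lem:ramsey}
          for~$\varphi$. Since~$\A'$ rejects~$w$, Theorem~\ref{thm:SCP}
          for~$\A'$ gives an~$i$ such that~$\A'$ accepts no word of
          $uv_1\dots v_i\,\varphi^{-1}(f)^\omega$. Hence $uv_1\dots v_j\in X_f$
          for all~$j\geq i$, and we absorb the first~$i$ blocks into~$u$.
          \qedhere
      \end{itemize}
  \end{enumerate}
\end{proof}

\subsection{Checking Bounded Ambiguity}

A narrow collapse certifies that ambiguity is bounded. We now give a
certificate for the opposite answer, based on two more known results.
\begin{itemize}
  \item For extended configurations~$s$ and~$s'$, write $s\Rightarrow s'$ if,
    for every configuration~$c'\leq s'$, there are a configuration~$c\leq s$
    and a sequence that leads from~$c$ to above~$c'$. This relation is
    decidable: it holds when some node of the Karp--Miller tree~\cite{KM69}
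    rooted at~$s$ is above~$s'$.
  \item Weber and Seidl~\cite{WS91} showed that if a trim finite automaton has
    unbounded ambiguity, then there are states~$s\neq s'$ and a word labeling
    paths from~$s$ to~$s$, from~$s$ to~$s'$ and from~$s'$ to~$s'$. Our automata
    can have parallel edges, so we apply this to the automaton that remembers
    the last edge taken, with all states final. If~$\A_B$ is not narrow, we
    get three such paths in~$\A_B$. The states~$s$ and~$s'$ may now be equal,
    but the first two paths are distinct.
\end{itemize}

\begin{defi}
  Consider the product of three copies of~$\A$, with a flag that changes
  from~$0$ to~$1$ when the first two copies use different transitions. A
  \emph{fork} is a pair of extended configurations~$(s,s')$ such that
  \begin{enumerate}
    \item $s'$ meets~$\Live$,
    \item $c_0\Rightarrow s$ in~$\A$,
    \item $(s,s,s',0)\Rightarrow(s,s',s',1)$ in the product.
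  \end{enumerate}
\end{defi}

\begin{lem}\label{lem:fork}
  A net has a fork if and only if it is not boundedly ambiguous.
\end{lem}
\begin{proof}
  Let~$(s,s')$ be a fork. We prove by induction on~$n$ that, for all
  configurations~$c\leq s$ and~$c'\leq s'$, some word labels~$n+1$ distinct
  runs, the first ending above~$c$ and the~$n$ others above~$c'$.
  \begin{itemize}
    \item For~$n=0$, this is condition~(2).
    \item For the inductive step, condition~(3) gives
      configurations~$c_1,c_2\leq s$ and~$c_3\leq s'$, and sequences
      $\tau_1,\tau_2,\tau_3$ with a common label and with~$\tau_1\neq\tau_2$.
      They lead from $c_1,c_2,c_3$ to above $c,c',c'$ respectively. Apply the
      induction hypothesis to~$\max(c_1,c_2)$ and~$c_3$. Extend the first run
      once by~$\tau_1$ and once by~$\tau_2$, and extend the others
      by~$\tau_3$. This gives~$n+2$ distinct runs of the required kind.
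  \end{itemize}
  By condition~(1), we can take~$c'$ live. The~$n$ runs ending above~$c'$ then
  extend to~$n$ accepting runs on one word.

  Conversely, suppose that~$\A$ is not boundedly ambiguous. By
  Lemma~\ref{lem:transfer}, no~$\A_B$ is narrow. For each~$B$, we thus have
  states~$s_B$ and~$s'_B$ and three paths as in the criterion of Weber and
  Seidl. Restrict~$B$ to an infinite set along which the control states
  of~$s_B$ and~$s'_B$ are constant, and each of their counters either is
  constant or tends to infinity. Let~$s$ and~$s'$ be the limits. We
  have~$s_B\leq s$ and~$s'_B\leq s'$. Moreover, any configuration below~$s$
  (resp.~$s'$) is below~$s_B$ (resp.~$s'_B$) for all large~$B$ in that set. We
  check the three conditions.
  \begin{enumerate}
    \item The state~$s'_B$ meets~$\Live$, hence so does~$s'$.
    \item Let~$c\leq s$, and let~$U$ be the set of configurations above~$c$.
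      Take~$B$ so large that~$s_B$ meets~$U$ and that point~(2) of
      Lemma~\ref{lem:collapse} applies to~$U$. Since~$s_B$ is reachable
      in~$\A_B$, we get~$c_0\in\Pre(U)$.
    \item Let~$U$ be the set of configurations of the product above a given
      configuration below~$(s,s',s',1)$. The three paths form a sequence that
      can be $B$-fired from $(s_B,s_B,s'_B,0)$ to $(s_B,s'_B,s'_B,1)$. For
      large~$B$, the latter meets~$U$, and the same lemma shows that the
      former meets~$\Pre(U)$. Hence so does~$(s,s,s',0)$. \qedhere
  \end{enumerate}
\end{proof}

\begin{thm}\label{thm:bounded}
  It is decidable whether a net is boundedly ambiguous. If it is, one can
  compute a number~$k$ such that it is $k$-ambiguous.
\end{thm}
\begin{proof}
  Run two searches in parallel. The first looks for a fork. The second looks
  for numbers~$B$ and~$K$ such that no finite word labels more than~$K$ runs
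  of~$\A_B$, which is tested on the product of~$K+1$ copies of~$\A_B$.

  If~$\A$ is not boundedly ambiguous, the first search succeeds by
  Lemma~\ref{lem:fork}, and the second does not by Lemma~\ref{lem:transfer}.
  Otherwise the first does not succeed, and the second does by
  Proposition~\ref{prop:narrow}. In that case we can take~$k=K$.
\end{proof}

\section*{Concluding Remarks}

\subsubsection*{Complexity}

The bounds for inclusion and equivalence are tight. For universality we only
prove an elementary upper bound, and we do not know the exact complexity. The
proof of Theorem~\ref{thm:bounded} gives no complexity bound at all.

\subsubsection*{Strength of the hypothesis}

Bounded ambiguity cannot be weakened to ``finitely many accepting runs on each
word''. The construction of a net for~$L\,\$^\omega$ gives a net with that
property from any net on finite words, and equivalence of those is
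undecidable~\cite{Jan95}. Nor can zero tests be allowed, even with one counter
and a deterministic control~\cite{BGHH17}. They destroy the monotonicity on
which Section~\ref{sec:collapse} depends.

\subsubsection*{Silent transitions}

Suppose that some transitions have no label, and that accepting runs must
still read an infinite word. Let~$\A$ be $k$-ambiguous, with~$r$ minimal live
configurations. These can be computed by treating silence as an extra letter.

A finite word then labels at most~$kr$ runs ending in~$\Live$. Otherwise, $k+1$
of them end above the same live configuration and can be extended by a common
accepting sequence~$\tau$. The extensions are distinct, because an equality
would give~$\tau=\tau_0\tau$ for some non-empty silent~$\tau_0$, and~$\tau$
would be silent. This contradicts $k$-ambiguity.

In particular, an accepting run never contains~$kr$ consecutive silent
transitions. Replace every sequence of fewer than~$kr$ silent transitions
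followed by a labeled one by a single transition, with the same guard, the
same effect and their greatest priority. The result is an equivalent
$k$-ambiguous net of elementary size without silent transitions.
Theorems~\ref{thm:inclusion}, \ref{thm:pushdown} and~\ref{thm:regular}
therefore also apply to $k$-ambiguous nets with silent transitions.

\subsubsection*{Other acceptance conditions}

One can also let acceptance depend on the counters, for example by asking that
a given counter be positive infinitely often. Such a condition cannot be read
off the collapsed automaton, so Lemma~\ref{lem:paths} does not apply as it
stands. We leave this case open.

\begin{thebibliography}{BGHH17}

\bibitem[BEM97]{BEM97}
A.~Bouajjani, J.~Esparza and O.~Maler.
Reachability analysis of pushdown automata: application to model-checking.
In \emph{CONCUR}, 1997.

\bibitem[BGHH17]{BGHH17}
S.~B\"ohm, S.~G\"oller, S.~Halfon and P.~Hofman.
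On B\"uchi one-counter automata.
In \emph{STACS}, 2017.

\bibitem[BMZ23]{BMZ23}
P.~Baumann, R.~Meyer and G.~Zetzsche.
Regular separability in B\"uchi VASS.
In \emph{STACS}, 2023.

\bibitem[B\"uc62]{Buc62}
J.~R. B\"uchi.
On a decision method in restricted second order arithmetic.
In \emph{Logic, Methodology and Philosophy of Science}, 1962.

\bibitem[CFH20]{CFH20}
W.~Czerwi\'nski, D.~Figueira and P.~Hofman.
Universality problem for unambiguous VASS.
In \emph{CONCUR}, 2020. arXiv:2007.10907.

\bibitem[CH22]{CH22}
W.~Czerwi\'nski and P.~Hofman.
Language inclusion for boundedly-ambiguous vector addition systems is decidable.
In \emph{CONCUR}, 2022.

\bibitem[CLM+18]{CLM18}
W.~Czerwi\'nski, S.~Lasota, R.~Meyer, S.~Muskalla, K.~Narayan Kumar and P.~Saivasan.
Regular separability of well-structured transition systems.
In \emph{CONCUR}, 2018.

\bibitem[CO25]{CO25}
W.~Czerwi\'nski and {\L}.~Orlikowski.
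Languages of boundedly-ambiguous vector addition systems with states.
In \emph{CONCUR}, 2025.

\bibitem[FS21]{FS21}
O.~Finkel and M.~Skrzypczak.
On the expressive power of non-deterministic and unambiguous Petri nets over infinite words.
\emph{Fundamenta Informaticae}, 183, 2021. arXiv:2107.04025.

\bibitem[FV12]{FV12}
S.~Fogarty and M.~Y. Vardi.
B\"uchi complementation and size-change termination.
\emph{Logical Methods in Computer Science}, 8(1), 2012.

\bibitem[Hab97]{Hab97}
P.~Habermehl.
On the complexity of the linear-time $\mu$-calculus for Petri nets.
In \emph{Application and Theory of Petri Nets}, 1997.

\bibitem[Hyv25]{Hyv25}
P.~Hyvernat.
The size-change principle for mixed inductive and coinductive types.
\emph{Logical Methods in Computer Science}, 21(3):20, 2025.

\bibitem[Jan95]{Jan95}
P.~Jan\v{c}ar.
Undecidability of bisimilarity for Petri nets and some related problems.
\emph{Theoretical Computer Science}, 148, 1995.

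\bibitem[KM69]{KM69}
R.~M. Karp and R.~E. Miller.
Parallel program schemata.
\emph{Journal of Computer and System Sciences}, 3, 1969.

\bibitem[KM24]{KM24}
E.~Keskin and R.~Meyer.
On the separability problem of VASS reachability languages.
In \emph{LICS}, 2024.

\bibitem[KR03]{KR03}
F.~Klaedtke and H.~Rue{\ss}.
Monadic second-order logics with cardinalities.
In \emph{ICALP}, 2003.

\bibitem[LJB01]{LJB01}
C.~S. Lee, N.~D. Jones and A.~M. Ben-Amram.
The size-change principle for program termination.
In \emph{POPL}, 2001.

\bibitem[LS19]{LS19}
J.~Leroux and S.~Schmitz.
Reachability in vector addition systems is primitive-recursive in fixed dimension.
In \emph{LICS}, 2019.

\bibitem[May84]{May84}
E.~W. Mayr.
An algorithm for the general Petri net reachability problem.
\emph{SIAM Journal on Computing}, 13, 1984.

\bibitem[Par66]{Par66}
R.~J. Parikh.
On context-free languages.
\emph{Journal of the ACM}, 13, 1966.

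\bibitem[Rac78]{Rac78}
C.~Rackoff.
The covering and boundedness problems for vector addition systems.
\emph{Theoretical Computer Science}, 6, 1978.

\bibitem[Sch16]{Sch16}
S.~Schmitz.
Complexity hierarchies beyond Elementary.
\emph{ACM Transactions on Computation Theory}, 8(1), 2016.

\bibitem[VJ85]{VJ85}
R.~Valk and M.~Jantzen.
The residue of vector sets with applications to decidability problems in Petri nets.
\emph{Acta Informatica}, 21, 1985.

\bibitem[VP75]{VP75}
L.~G. Valiant and M.~S. Paterson.
Deterministic one-counter automata.
\emph{Journal of Computer and System Sciences}, 10, 1975.

\bibitem[WS91]{WS91}
A.~Weber and H.~Seidl.
On the degree of ambiguity of finite automata.
\emph{Theoretical Computer Science}, 88, 1991.

\bibitem[YC09]{YC09}
H.-C. Yen and C.-L. Chen.
On minimal elements of upward-closed sets.
\emph{Theoretical Computer Science}, 410, 2009.

\end{thebibliography}

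\end{document}
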